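\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\St}{\mathrm{St}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Irr}{\mathrm{Irr}_{\rho}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\dv}{\mathbf d}
\newcommand{\W}{\mathcal W}
\newcommand{\DD}{\mathbb D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\tl}{\widetilde{\lambda}}

\begin{document}

\title[Minimal sequences and standard modules]{Minimal sequences of derivatives, standard modules and quiver Grassmannians}
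\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be an irreducible smooth representation of a $p$-adic general linear group and let $\tau$ be a simple quotient of a Bernstein-Zelevinsky derivative of $\pi$. Chan proved that the poset $\mathcal S(\pi,\tau)$ of multisegments $\fn$ with $D_{\fn}(\pi)\cong\tau$ has a unique minimal element. We compute this element from the Langlands data of $\pi$ and $\tau$. We show that it is the only element whose co-standard module, tensored with $\tau$, embeds in the Jacquet module of $\pi$. We also determine the whole poset by rank conditions, identify the simple quotients $\tau$ with the irreducible components of quiver Grassmannians, and lift the removal process to maps between standard modules.
\end{abstract}

\maketitle

\section{Introduction}

Bernstein-Zelevinsky (BZ) derivatives \cite{BZ77,Ze80} of irreducible representations of $\mathrm{GL}_n(F)$ are usually not semisimple, and their simple quotients play a central role in branching laws. In \cite{ChI}, Chan constructs such quotients from sequences of derivatives of essentially square-integrable representations. In \cite{ChII}, he shows that the sequences giving a fixed quotient form a convex poset with a unique minimal element, provided that there is at least one such sequence. That proviso is removed in \cite{ChQ} by means of the quotient branching law.

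The proof in \cite{ChII} is combinatorial, and does not say what the minimal element means for the Jacquet module. The sequel \cite{ChIII} proposes an embedding model for minimality, proves it for two segments, and conjectures it in general, together with an interplay with the removal process. It also asks for a geometric counterpart of the theory.

In this article we establish the embedding for an arbitrary number of segments, give a formula for the minimal element, and describe the poset completely, both combinatorially and geometrically.

\subsection{Notations}

Let $F$ be a non-Archimedean local field, $G_n=\mathrm{GL}_n(F)$ and $\nu=|\det|_F$. Representations are smooth and complex. Fix an irreducible cuspidal representation $\rho$, and let $\Irr$ be the set of irreducible representations with cuspidal support in $\{\nu^c\rho:c\in\mathbb Z\}$. We follow \cite{ChII}, but write $[a,b]$ for $[a,b]_\rho$.

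\begin{itemize}
\item For a multisegment $\fm$, let $|\fm|$ be its number of segments, and let $\fm\langle b\rangle$ consist of its segments with right end $b$.
\item For $a\le b$, let $\rk_{\fm}(a,b)$ be the number of segments of $\fm$ containing $[a,b]$. The \emph{dimension vector} $\dv(\fm)$ is given by $\dv(\fm)_c=\rk_{\fm}(c,c)$. If all composition factors of $X$ have the same cuspidal support, $\dv(X)_c$ denotes the multiplicity of $\nu^c\rho$ in it.
\item $\le_Z$ is the Zelevinsky ordering. By \cite{Ze81}, $\fm'\le_Z\fm$ if and only if $\dv(\fm')=\dv(\fm)$ and $\rk_{\fm'}\ge\rk_{\fm}$.
\item $\fg(d)$ is the unique multisegment of dimension vector $d$ whose segments are pairwise unlinked.
\item The \emph{standard module} $\lambda(\fm)$ is the product of the $\St(\Delta)$, $\Delta\in\fm$, taken by decreasing right ends, or equivalently by decreasing left ends. Its unique simple quotient is $\St(\fm)$. The \emph{co-standard module} $\tl(\fm)$ is the product in the opposite order.
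\item $X_N$ is the normalized Jacquet module for a standard parabolic subgroup, which will be clear from the context.
\end{itemize}

We also need a product $\fm_1*\cdots*\fm_k$ of multisegments. List the segments of $\fm_1$ by decreasing right ends, then those of $\fm_2$, and so on. Suppose that $\Delta$ is immediately followed by a segment $\Delta'$ with a larger right end. If they are unlinked, exchange them. If they are linked, replace them by $\Delta\cup\Delta',\Delta\cap\Delta'$, dropping an empty segment. Repeat as long as possible. By Lemma \ref{lem straighten}, the outcome $\fm_1*\cdots*\fm_k$ is independent of the choices.

\subsection{Main results}

For $\pi\in\Irr$, the derivative $D_\Delta(\pi)$ is the irreducible $\tau$ with $\pi\hookrightarrow\tau\times\St(\Delta)$, or $0$ if there is none. For a multisegment $\fn$, one obtains $D_{\fn}(\pi)$ by applying the $D_\Delta$, $\Delta\in\fn$, by increasing right ends, or equivalently by increasing left ends \cite{ChI}. For a simple quotient $\tau$ of the BZ derivative $\pi^{(i)}$, let
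\[ \mathcal S(\pi,\tau)=\{\fn: D_{\fn}(\pi)\cong\tau\}. \]
Note that $\pi\hookrightarrow\tau\times\lambda(\fn)$ for every $\fn\in\mathcal S(\pi,\tau)$.

\begin{theorem}\label{thm A}
Let $\pi=\St(\fm)\in\Irr$ and let $\tau=\St(\fm')$ be a simple quotient of $\pi^{(i)}$. Let $[A,B]$ contain all segments of $\fm$. Then the vectors $d^b=\dv(\fm\langle b\rangle)-\dv(\fm'\langle b\rangle)$ are non-negative, and
\[ \fn(\pi,\tau):=\fg(d^B)*\fg(d^{B-1})*\cdots*\fg(d^A) \]
has the following properties.
\begin{enumerate}
\item $\fn(\pi,\tau)\in\mathcal S(\pi,\tau)$.
\item If $\pi\hookrightarrow\tau\times\lambda(\fk)$, then $\fn(\pi,\tau)\le_Z\fk$. In particular, $\fn(\pi,\tau)$ is the least element of $\mathcal S(\pi,\tau)$.
\item For $\fk$ as in (2), there is a non-zero map $\tau\boxtimes\tl(\fk)\to\pi_N$, unique up to a scalar. Its image is isomorphic to $\tau\boxtimes\tl(\fn(\pi,\tau))$, and it is injective if and only if $\fk=\fn(\pi,\tau)$.
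\end{enumerate}
\end{theorem}

Parts (1) and (2) contain the uniqueness theorem \cite[Theorem 1.2]{ChII} and the non-emptiness theorem of \cite{ChQ}, and our proof uses neither. Part (3) is the embedding model.

Next, let $\fh=\mathfrak{hd}(\pi)$ be the highest derivative multisegment, and let $\fr(\fn,\fh)$ be the outcome of the removal process (Section \ref{ss removal}). By \cite{ChI}, the multisegment $\fp(\pi,\tau):=\fr(\fn,\fh)$ is the same for all $\fn\in\mathcal S(\pi,\tau)$. For multisegments $\fh,\fp,\fn$, put $\delta=\rk_{\fh}-\rk_{\fp}-\rk_{\fn}$ and consider the following conditions on the pair $(\fp,\fn)$:
\begin{itemize}
\item[(R0)] $\delta\ge0$, and $\delta(a,a)=0$ for all $a$;
\item[(R1)] $\delta(a,b+1)=0$ for every $[a,b]\in\fp$;
\item[(R2)] $\delta(a-1,b)=0$ for every $[a,b]\in\fn$.
\end{itemize}

\begin{theorem}\label{thm B}
Let $\pi,\tau$ be as above, $\fh=\mathfrak{hd}(\pi)$ and $\fp=\fp(\pi,\tau)$. Then
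\[ \mathcal S(\pi,\tau)=\{\fn:(\fp,\fn)\text{ satisfies (R0) and (R1)}\}. \]
The least element is the only element $\fn$ which also satisfies (R2). It is computed, by descending induction on $b$, from
\begin{equation}\label{eq min}
\rk_{\fn}(a,b)=\rk_{\fn}(a,b+1)+\min_{a\le c\le b}\{\rk_{\fh}(c,b)-\rk_{\fp}(c,b)-\rk_{\fn}(c,b+1)\}.
\end{equation}
\end{theorem}

The convexity theorem \cite[Theorem 1.1]{ChII} can be read off from this description.

Let $M([a,b])$ be the graded $\mathbb C[T]$-module with basis $v,Tv,\dots,T^{b-a}v$ in degrees $a,\dots,b$, and put $M(\fh)=\bigoplus_{\Delta\in\fh}M(\Delta)$. The \emph{quiver Grassmannian} $\Gr^e(\fh)$ is the projective variety of graded submodules $P\subset M(\fh)$ such that $M(\fh)/P$ has dimension vector $e$.

\begin{theorem}\label{thm C}
Let $\pi\in\Irr$ and $\fh=\mathfrak{hd}(\pi)$. The simple quotients $\tau$ of BZ derivatives of $\pi$ with $\dv(\pi)-\dv(\tau)=e$ are in bijection with the irreducible components of $\Gr^e(\fh)$. A general point $P$ of the component attached to $\tau$ satisfies
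\[ P\cong M(\fp(\pi,\tau)),\qquad M(\fh)/P\cong M(\fn(\pi,\tau)). \]
\end{theorem}

Finally, the embeddings of Theorem \ref{thm A} are compatible with the removal process. Let $\pi^-$ be the highest derivative of $\pi$.

\begin{theorem}\label{thm D}
Let $\pi,\tau,\fh,\fp$ be as in Theorem \ref{thm B}, and let $\fn=\fn(\pi,\tau)$. Then $\fn(\pi,\pi^-)=\fh$ and $\fn(\tau,\pi^-)=\fp$. There is an embedding $\tl(\fp)\boxtimes\tl(\fn)\hookrightarrow\tl(\fh)_N$ making the diagram
\[ \xymatrix{ \pi^-\boxtimes\tl(\fp)\boxtimes\tl(\fn)\ar[r]\ar[d] & \pi^-\boxtimes\tl(\fh)_N\ar[d]\\ \tau_N\boxtimes\tl(\fn)\ar[r] & \pi_{N} } \]
commute, where the other three arrows come from Theorem \ref{thm A}(3).
\end{theorem}

Every multisegment is of the form $\mathfrak{hd}(\pi)$ \cite[Theorem 2.3]{ChIII}. Hence
\[ \tl(\fr(\fn,\fh))\boxtimes\tl(\fn)\hookrightarrow\tl(\fh)_N \]
for every $\fh$ and every admissible $\fn$ which is minimal among the multisegments with the same outcome.

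Theorems \ref{thm A}(3) and \ref{thm D} address the conjectures of \cite{ChIII}. The formulations here are ours, and have not been compared word for word with the ones given there. A construction of minimal sequences from the removal process is announced in \cite{ChIII} for a later article. We have not seen that article, and it may overlap with \eqref{eq min}.

\subsection{Methods and sketch of proofs}

A simple quotient $\tau$ of $\pi^{(i)}$ gives a map $\pi_N\to\tau\boxtimes\W$, where $\W$ is the space of Whittaker functions. Proposition \ref{prop key} shows that the image is $\tau\boxtimes\lambda(\fn)$ for an explicit $\fn$. The reason is that only one layer of the geometric lemma for $\lambda(\fm)$ contributes. We then remove one segment of $\fn$ at a time to see that $D_{\fn}(\pi)\cong\tau$. For Theorems \ref{thm B} and \ref{thm C}, we show that the removal process solves (R0) and (R1), and that these conditions also describe general points of $\Gr^e(\fh)$.

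Several ingredients are known. Lemma \ref{lem straighten} appears in \cite[Section 3]{Ch23}, and the relation between Whittaker models of products and Reineke's generic extensions \cite{Re01} is studied in \cite{Dr25}. Lemma \ref{lem reduce} is the reduced decomposition used in \cite{ChIII}. Lemma \ref{lem socle} is a variant of a result of Kang, Kashiwara, Kim and Oh \cite{KKKO18}. Given (R0), condition (R1) is an equality of dimensions of Hom spaces of the kind used by Bongartz \cite{Bo96}. It occurs in a description of components of quiver Grassmannians due to Cerulli Irelli and Reineke, recorded in \cite{Bi21}; see also \cite{CFR13}. We prove these statements in the forms that we need.

\subsection{Organization of this article}

Section \ref{s prelim} collects facts on Jacquet modules. Section \ref{s standard} proves Theorem \ref{thm A}. Section \ref{s rank} translates the removal process into rank conditions, and Section \ref{s grass} proves Theorems \ref{thm B} and \ref{thm C}. Section \ref{s lift} proves Theorem \ref{thm D}. Section \ref{s examples} gives examples.

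\section{Jacquet modules and saturated multisegments}\label{s prelim}

Let $\W=\mathrm{Ind}_U^{G_i}\psi$, where $\psi$ is a non-degenerate character of the upper triangular unipotent subgroup $U$. All other representations of the groups $G_n$ that we start from have finite length, with composition factors in $\Irr$. Let $J_d(X)$ be the direct summand of $X_N$ on which the second factor of the Levi subgroup has dimension vector $d$. The trivial representation of $G_0$ is written $1$.

\subsection{Standard facts}\label{ss facts}

We use the following results; see \cite{BZ77,Ze80,Be92} where no other reference is given.

\begin{enumerate}
\item[(a)] Frobenius reciprocity and second adjointness:
\begin{align*}
\Hom(X,Y\times Z)&=\Hom(X_N,Y\boxtimes Z),\\
\Hom(Z\times Y,X)&=\Hom(Y\boxtimes Z,X_N),
\end{align*}
and likewise for $\Ext^1$.
\item[(b)] The geometric lemma: $J_d(X\times Y)$ is filtered by the layers $J_{d'}(X)\times J_{d''}(Y)$ with $d'+d''=d$, the product being taken in each of the two factors. The non-zero Jacquet modules of $\St([a,b])$ for two blocks are the $\St([c+1,b])\boxtimes\St([a,c])$.
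\item[(c)] Every composition factor of $\lambda(\fm)$ is some $\St(\fm')$ with $\fm'\le_Z\fm$, and $\St(\fm)\hookrightarrow\tl(\fm)$. The generic irreducible representations are the $\St(\fg(d))=\lambda(\fg(d))$. Every standard module embeds in $\W$ \cite{JS83}.
\item[(d)] The number $w(X)=\dim\Hom(X,\W)$ counts the generic composition factors of $X$, and $w(X\times Y)=w(X)w(Y)$. If $w(X)=1$, then all non-zero quotients of $X$ that embed in $\W$ are isomorphic.
\item[(e)] For irreducible $\pi$ and $\tau$, the space $\Hom(\pi^{(i)},\tau)=\Hom(\pi,\tau\times\W)$ has dimension at most one. The same holds for $\Hom(\pi,\W\times\tau)$ \cite[Proposition 2.5]{Ch21}.
\item[(f)] Let $X^*$ be the contragredient of $X$ twisted by $g\mapsto g^{-t}$. This exact contravariant functor fixes irreducible representations, reverses products, and commutes with Jacquet functors (see \cite[Proposition 2.1]{ChI} and its proof). In particular, $\lambda(\fm)^*\cong\tl(\fm)$.
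\end{enumerate}

If $L$ is the only layer in a filtration of $X$ which has a non-zero map to $Y$, then $\Hom(X,Y)$ embeds in $\Hom(L,Y)$. We use this, and its analogue in the second variable, without comment.

Let $\tau$ be irreducible. Submodules of $\tau\boxtimes Y$ are of the form $\tau\boxtimes Y'$. Let $\tau\boxtimes\DD(X,\tau)$ be the largest quotient of $X_N$ of such a form, so that
\[ \Hom(X,\tau\times Y)=\Hom(\DD(X,\tau),Y). \]
By (e), $w(\DD(\pi,\tau))\le1$ for irreducible $\pi$.

For $f:X\to\tau\times Y$, the adjoint map has image $\tau\boxtimes Y'$, where $Y'$ is the smallest submodule of $Y$ with $f(X)\subset\tau\times Y'$. We call $Y'$ the \emph{right image} of $f$, and we call $f$ \emph{tight} if $Y'=Y$. If $f$ is tight and $\chi:Y\to Z$ is non-zero, then $(1\times\chi)f\ne0$.

\begin{lemma}\label{lem straighten}
The procedure defining $\fn=\fm_1*\cdots*\fm_k$ terminates, its outcome is independent of the choices, and $\lambda(\fm_1)\times\cdots\times\lambda(\fm_k)$ surjects onto $\lambda(\fn)$.
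\end{lemma}

\begin{proof}
Each step lowers the number of inversions in the sequence of right ends. In the unlinked case the product of the $\St(\Delta)$ is unchanged. In the linked case $\St(\Delta)\times\St(\Delta')$ surjects onto $\St(\Delta\cup\Delta')\times\St(\Delta\cap\Delta')$ \cite{Ze80}. So we reach a standard quotient, which is unique by (c) and (d).
\end{proof}

\subsection{Saturated multisegments}

Let $\Delta=[a,b]$. A multisegment is \emph{$\Delta$-saturated} if all its segments are of the form $[c,b]$ with $c\ge a$. Such a multisegment $\fq$ is determined by $\dv(\fq)$, and $\St(\fq)=\lambda(\fq)$ is generic. By (b), the left factor of every composition factor of $\St(\fq)_N$ is again $\St$ of a $\Delta$-saturated multisegment.

For $X\neq0$, define
\[ \mu_\Delta(X)=\max\{d_b: d\text{ is supported in }\Delta\text{ and }J_d(X)\ne0\}. \]
This is the maximum of $\mu_\Delta$ over the composition factors of $X$. The following properties come from (b) and the transitivity of Jacquet functors.
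\begin{itemize}
\item[(M1)] $\mu_\Delta(X\times Y)=\mu_\Delta(X)+\mu_\Delta(Y)$. Moreover, $\mu_\Delta(\lambda(\fn))$ is the number of $[x,y]\in\fn$ with $a\le x\le b\le y$.
\item[(M2)] If $\xi\boxtimes\zeta$ is a composition factor of $X_N$, then $\mu_\Delta(X)\ge\mu_\Delta(\zeta)$. If $\dv(\zeta)$ is supported in $\Delta$, then $\mu_\Delta(X)\ge\mu_\Delta(\xi)+\dv(\zeta)_b$.
\end{itemize}

\begin{lemma}\label{lem reduce}
Let $\tau\in\Irr$. There is a unique $\Delta$-saturated $\fq$ such that $|\fq|=\mu_\Delta(\tau)$ and $\tau\hookrightarrow\tau_0\times\St(\fq)$ for some irreducible $\tau_0$. Moreover, $\mu_\Delta(\tau_0)=0$ and $J_{\dv(\fq)}(\tau)=\tau_0\boxtimes\St(\fq)$.
\end{lemma}

\begin{proof}
Let $d$ attain the maximum defining $\mu_\Delta(\tau)$, let $\tau_1\boxtimes\St(\fk)$ be a simple quotient of $J_d(\tau)$, and put $\fq=\fk\langle b\rangle$. Then $\tau\hookrightarrow\tau_1\times\tl(\fk-\fq)\times\St(\fq)$. Hence $\tau\hookrightarrow\tau_0\times\St(\fq)$ for some irreducible $\tau_0$.

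For any embedding as in the statement, (M2) gives $\mu_\Delta(\tau_0)=0$. So if $d$ is supported in $\Delta$ and $d_b=|\fq|$, the only possible layer of $J_d(\tau_0\times\St(\fq))$ is $J_{d-\dv(\fq)}(\tau_0)\times(1\boxtimes\St(\fq))$. Thus $\dv(\fq)$ is the least such $d$ with $J_d(\tau)\ne0$. This gives the uniqueness and the last formula.
\end{proof}

\begin{lemma}\label{lem socle}
Let $\tau\in\Irr$. Then $\tau\times\St(\Delta)$ has a simple socle $\tau'$. The quotient $K=(\tau\times\St(\Delta))/\tau'$ is zero or satisfies $\mu_\Delta(K)\le\mu_\Delta(\tau)$.
\end{lemma}

\begin{proof}
Let $\fq,\tau_0$ be as in Lemma \ref{lem reduce}. If $d$ is supported in $\Delta$ and $d_b=|\fq|+1$, then (b) gives
\begin{equation}\label{eq one layer}
J_d(\tau\times\St(\Delta))=J_{d-\dv(\Delta)}(\tau)\times(1\boxtimes\St(\Delta)).
\end{equation}
For $d^0=\dv(\fq+\Delta)$ this is the irreducible module $\tau_0\boxtimes\St(\fq+\Delta)$. Every non-zero submodule of $\tau\times\St(\Delta)$ lies in $\tau_0\times\St(\fq+\Delta)$, and so has non-zero $J_{d^0}$. Hence the socle is simple and $J_{d^0}(K)=0$.

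Suppose that $J_d(K)\ne0$ for some $d$ as in \eqref{eq one layer}, and take $d$ minimal. Let $\xi\boxtimes\St(\fk)$ be a simple quotient of $J_d(K)$. Since $J_{\dv(\fk\langle b\rangle)}(\St(\fk))\ne0$, minimality shows that $\fk$ is $\Delta$-saturated. By \eqref{eq one layer} and second adjointness, there is a non-zero map
\[ J_{d-\dv(\Delta)}(\tau)\boxtimes\St(\Delta)\longrightarrow\xi\boxtimes J_{d-\dv(\Delta)}(\St(\fk)), \]
after exchanging the last two factors. By (b), every composition factor of $J_{d-\dv(\Delta)}(\St(\fk))$ is $\St(\Delta)\boxtimes\St(\fk-\Delta)$. Thus $\tau\hookrightarrow\xi\times\St(\fk-\Delta)$, and Lemma \ref{lem reduce} gives $\fk-\Delta=\fq$. Then $d=d^0$, a contradiction.
\end{proof}

\section{The standard module attached to a simple quotient}\label{s standard}

\subsection{Right images in the Whittaker space}

\begin{proposition}\label{prop key}
Let $f:\lambda(\fm)\to\St(\fm')\times\W$ be non-zero, and let $[A,B]$ contain all segments of $\fm$. Then the vectors $d^b=\dv(\fm\langle b\rangle)-\dv(\fm'\langle b\rangle)$ are non-negative, and the right image of $f$ is isomorphic to $\lambda(\fg(d^B)*\cdots*\fg(d^A))$.
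\end{proposition}

\begin{proof}
Put $\tau=\St(\fm')$, $\sigma_b=\St(\fm\langle b\rangle)$ and $\sigma'_b=\St(\fm'\langle b\rangle)$. Let $W$ be the right image of $f$, so that $\lambda(\fm)_N$ surjects onto $\tau\boxtimes W$.

{\bf Step 1: only one layer contributes.} Since $\lambda(\fm)=\sigma_B\times\cdots\times\sigma_A$, the module $\lambda(\fm)_N$ is filtered by layers
\[ J_{e^B}(\sigma_B)\times\cdots\times J_{e^A}(\sigma_A). \]
By (b), such a layer is in turn filtered by modules $\lambda(\fm'')\boxtimes Z$, where $\dv(\fm''\langle b\rangle)=\dv(\fm\langle b\rangle)-e^b$ for all $b$. This module can map non-trivially to some $\tau\boxtimes Y$ only if $\fm''=\fm'$. Hence the $d^b$ are non-negative, and only the layer $L$ with $e^b=d^b$ for all $b$ can have such a map.

The surjection onto $\tau\boxtimes W$ therefore vanishes on the filtration step below $L$. It induces a map $L\to\tau\boxtimes W$. This map is surjective, because the layers above $L$ have no non-zero map to its cokernel.

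{\bf Step 2: passing to isotypic quotients.} Put $\DD_b=\DD(\sigma_b,\sigma'_b)$. By second adjointness, the map $L\to\tau\boxtimes W$ corresponds to a map
\[ \boxtimes_b\, J_{d^b}(\sigma_b)\longrightarrow\tau_{\overline N}\boxtimes W_{\overline N}, \]
where $\overline N$ refers to the opposite parabolic subgroups. Only the summand of $\tau_{\overline N}$ whose factors have the dimension vectors $\dv(\sigma'_b)$ is involved.

We claim that this summand is the irreducible module $\boxtimes_b\,\sigma'_b$. Up to reversing the factors, it is a quotient of the summand of $\lambda(\fm')_N$ with dimension vectors $\dv(\sigma'_A),\dots,\dv(\sigma'_B)$ from left to right. There the last factor contains every copy of $\nu^B\rho$. By (b), it then contains all segments of $\fm'\langle B\rangle$ in full, and it has no room for anything else. Continuing with $B-1,B-2,\dots$ proves the claim.

It follows that our map factors through $\boxtimes_b(\sigma'_b\boxtimes\DD_b)$. So $L\to\tau\boxtimes W$ factors through $\lambda(\fm')\boxtimes(\DD_B\times\cdots\times\DD_A)$. As $\Hom(\lambda(\fm'),\tau)=\mathbb C$, we obtain a surjection
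\[ X:=\DD_B\times\cdots\times\DD_A\twoheadrightarrow W. \]

{\bf Step 3: identifying $W$.} Each $\DD_b$ is non-zero. If $\xi$ is a simple quotient of $\DD_b$, then the generic representation $\sigma_b$ embeds in $\sigma'_b\times\xi$. So $\xi$ is generic, that is, $\xi=\lambda(\fg(d^b))$. Together with (e), this gives $w(\DD_b)=1$, and hence $w(X)=1$. By Lemma \ref{lem straighten}, $X$ surjects onto $\lambda(\fg(d^B)*\cdots*\fg(d^A))$. This module and $W$ both embed in $\W$, so they are isomorphic by (d).
\end{proof}

Now let $\tau$ be a simple quotient of $\pi^{(i)}$, where $\pi=\St(\fm)$. Apply Proposition \ref{prop key} to the composite $\lambda(\fm)\twoheadrightarrow\pi\hookrightarrow\tau\times\W$. We get a tight embedding
\[ \iota_{\pi,\tau}:\pi\hookrightarrow\tau\times\lambda(\fn(\pi,\tau)). \]
By (c) and (e), every embedding of $\pi$ in a module $\tau\times\lambda(\fk)$ has right image isomorphic to $\lambda(\fn(\pi,\tau))$.

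\subsection{Removing one segment}

\begin{proposition}\label{prop peel}
Suppose that $\fn=\fn(\pi,\tau)$ is non-empty. Let $b$ be its largest right end and let $\Delta=[a,b]$ be a longest segment of $\fn\langle b\rangle$. Let $j:\tau'\hookrightarrow\tau\times\St(\Delta)$ be the socle. Then $\tau'$ is a simple quotient of a BZ derivative of $\pi$, and $\fn(\pi,\tau')=\fn-\Delta$. Moreover, $\iota_{\pi,\tau}=(j\times1)\iota_{\pi,\tau'}$ up to a scalar.
\end{proposition}

\begin{proof}
Put $s=|\fn\langle b\rangle|$. We first show that
\begin{equation}\label{eq mu}
\mu_\Delta(\pi)\ge\mu_\Delta(\tau)+s.
\end{equation}
Take $\tau\hookrightarrow\tau_0\times\St(\fq)$ as in Lemma \ref{lem reduce}. By the choice of $b$, the module $\St(\fq)\times\lambda(\fn)$ is standard. So the right image of the composite
\[ \pi\hookrightarrow\tau\times\lambda(\fn)\hookrightarrow\tau_0\times\bigl(\St(\fq)\times\lambda(\fn)\bigr) \]
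is a standard module $\lambda(\fk)\subset\St(\fq)\times\lambda(\fn)$.

This inclusion is tight. Indeed, suppose that $\lambda(\fk)\subset\St(\fq)\times Y$ with $Y\subset\lambda(\fn)$. Then $\pi$ maps to zero in $\tau_0\times\St(\fq)\times(\lambda(\fn)/Y)$, and hence in its submodule $\tau\times(\lambda(\fn)/Y)$. As $\iota_{\pi,\tau}$ is tight, $Y=\lambda(\fn)$.

We may therefore apply Proposition \ref{prop key} to the inclusion. It gives $\fn=\fg(d)*\fk'$, where $d=\dv(\fk\langle b\rangle)-\dv(\fq)$ and all right ends of $\fk'$ are less than $b$. By the definition of $*$, we have $\fn\langle b\rangle=\fg(d)\langle b\rangle$. Thus $d_b=s$, and $\Delta$ is a longest segment of $\fg(d)\langle b\rangle$.

A segment of $\fg(d)$ containing $a-1$ would be linked to $\Delta$, or would be a longer segment ending at $b$. Hence $d_{a-1}=0$. It follows that $\fk\langle b\rangle$ is $\Delta$-saturated, with $|\fq|+s$ segments. Since $\pi_N$ surjects onto $\tau_0\boxtimes\lambda(\fk)$, (M1) and (M2) give \eqref{eq mu}.

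Now write $\lambda(\fn)=\St(\Delta)\times\lambda(\fn-\Delta)$, and let $K$ be as in Lemma \ref{lem socle}. If $K\ne0$, then
\[ \mu_\Delta(K\times\lambda(\fn-\Delta))\le\mu_\Delta(\tau)+s-1<\mu_\Delta(\pi). \]
So $\iota_{\pi,\tau}$ takes values in $\tau'\times\lambda(\fn-\Delta)$. Let $Y$ be the right image of this new embedding. Then $\pi\subset\tau\times\St(\Delta)\times Y$, and the tightness of $\iota_{\pi,\tau}$ forces $Y=\lambda(\fn-\Delta)$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm A}]
The non-negativity of the $d^b$ is part of Proposition \ref{prop key}. Write $\fn=\fn(\pi,\tau)$.

We prove (1) by induction on $|\fn|$. If $\fn$ is empty, then $\pi\cong\tau$. Otherwise, in the notation of Proposition \ref{prop peel}, induction gives $D_{\fn-\Delta}(\pi)\cong\tau'$. Since $\Delta$ has the largest right end, $D_{\fn}(\pi)\cong D_\Delta(\tau')\cong\tau$.

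If $\pi\hookrightarrow\tau\times\lambda(\fk)$, then the right image is $\lambda(\fn)$. So $\St(\fn)$ is a composition factor of $\lambda(\fk)$, and (2) follows from (c).

The space $\Hom(\pi_N,\tau\boxtimes\lambda(\fk))$ is one-dimensional by (e). Its non-zero elements have image $\tau\boxtimes\lambda(\fn)$, and so they are surjective exactly when $\fk=\fn$. Applying (f) gives (3).
\end{proof}

\section{Rank conditions for the removal process}\label{s rank}

\subsection{The removal process}\label{ss removal}

We use the recursive form of the process \cite[Lemma 8.7]{ChI}. Let $\Delta=[a,b]$. If $\fh$ has no segment $[a,c]$ with $c\ge b$, then $\Delta$ is \emph{not admissible} to $\fh$ and $\fr(\Delta,\fh)=\infty$. Otherwise, take the shortest such segment and put
\[ \fr(\Delta,\fh)=\fr([a+1,b],\fh-[a,c]+[a+1,c]),\qquad\fr(\emptyset,\fh)=\fh. \]
Thus, for $x=a,\dots,b$ in turn, a segment $[x,\beta(x)]$ is replaced by $[x+1,\beta(x)]$. Since the new segment is available at the next step, $\beta(a)\ge\cdots\ge\beta(b)\ge b$. For a multisegment $\fn$, one obtains $\fr(\fn,\fh)$ by removing its segments by increasing left ends.

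We need only the following properties of $\mathfrak{hd}(\pi)$.

\begin{theorem}\cite[Theorems 1.3--1.5]{ChI}\label{thm Chan}
Let $\pi\in\Irr$ and $\fh=\mathfrak{hd}(\pi)$.
\begin{enumerate}
\item $D_{\fn}(\pi)\ne0$ if and only if $\fr(\fn,\fh)\ne\infty$.
\item Two non-zero derivatives $D_{\fn}(\pi)$ and $D_{\fn'}(\pi)$ are isomorphic if and only if $\fr(\fn,\fh)=\fr(\fn',\fh)$.
\item $D_{\fh}(\pi)\cong\pi^-$. If $D_{\fn}(\pi)\ne0$, then $D_{\fr(\fn,\fh)}\circ D_{\fn}(\pi)\cong\pi^-$.
\end{enumerate}
\end{theorem}

\subsection{Solving the rank conditions}

In the rest of this section, $\fh$ is any multisegment.

\begin{lemma}\label{lem recursion}
If $(\fp,\fn)$ satisfies (R0) and (R1), then
\begin{equation}\label{eq p}
\rk_{\fp}(a,b)=\rk_{\fp}(a-1,b)+\min_{a\le c\le b}\{\rk_{\fh}(a,c)-\rk_{\fn}(a,c)-\rk_{\fp}(a-1,c)\}.
\end{equation}
In particular, $\fh$ and $\fn$ determine $\fp$. If $(\fp,\fn)$ satisfies (R0) and (R2), then \eqref{eq min} holds, and so $\fh$ and $\fp$ determine $\fn$.
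\end{lemma}

\begin{proof}
Fix $a$. The number $\varepsilon(c)=\rk_{\fp}(a,c)-\rk_{\fp}(a-1,c)$ counts the segments $[a,y]\in\fp$ with $y\ge c$. The expression in braces equals $\varepsilon(c)+\delta(a,c)$, which is at least $\varepsilon(b)$. Take the smallest $c\ge a$ with $\varepsilon(c)=\varepsilon(b)$. Then $c=a$ or $[a,c-1]\in\fp$, and in both cases $\delta(a,c)=0$. This proves \eqref{eq p}.

The second statement follows by applying $[a,b]\mapsto[-b,-a]$ and exchanging $\fp$ and $\fn$.
\end{proof}

\begin{lemma}\label{lem rigid}
Suppose that $(\fp,\fn)$ satisfies (R0) and (R1), and that $(\fp',\fn')$ satisfies (R0). If $\fp'\le_Z\fp$ and $\fn'\le_Z\fn$, then $\fp'=\fp$.
\end{lemma}

\begin{proof}
We have $0\le\rk_{\fp'}-\rk_{\fp}\le\rk_{\fh}-\rk_{\fn}-\rk_{\fp}$. So, with $\fp'$ in place of $\fh$, both $(\fp,\emptyset)$ and $(\fp',\emptyset)$ satisfy (R0) and (R1). Now apply Lemma \ref{lem recursion}.
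\end{proof}

\begin{proposition}\label{prop rank}
For multisegments $\fh,\fp,\fn$, we have $\fr(\fn,\fh)=\fp$ if and only if $(\fp,\fn)$ satisfies (R0) and (R1).
\end{proposition}

\begin{proof}
Suppose that $\fr(\fn,\fh)=\fp$, and consider the removal of one segment $\Delta=[a,b]$ of $\fn$. The step at $x$ lowers $\rk(x,y)$ by one for $x\le y\le\beta(x)$, and changes no other rank. So the total drop in rank is $\rk_\Delta$ plus the indicator function of
\[ R_\Delta=\{(x,y):a\le x\le b<y\le\beta(x)\}. \]
Hence $\delta$ is the sum of these indicator functions over all segments of $\fn$. This gives (R0).

Call a segment $[x,z]$ \emph{forbidden} if $(x,z+1)\in R_\Delta$. Just after the removal of $\Delta$ there is no forbidden segment, because a shortest segment is chosen at each step. A later step creates $[x,z]$ only from $[x-1,z]$, where $x-1\ge a$. If $[x,z]$ is forbidden, then so is $[x-1,z]$, since $\beta(x-1)\ge\beta(x)$. Thus no forbidden segment ever appears. As this holds for every $\Delta$, we get (R1).

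Conversely, suppose that $(\fp,\fn)$ satisfies (R0) and (R1). By Lemma \ref{lem recursion} and the first part, it suffices to show that $\fr(\fn,\fh)\ne\infty$. Suppose that the process first fails at $[a,b]$. Let $\fn_0$ consist of the segments removed before it, and put $\fp_0=\fr(\fn_0,\fh)$.

For $x<a$ we have $\rk_{\fn}(x,\cdot)=\rk_{\fn_0}(x,\cdot)$, and hence $\rk_{\fp}(x,\cdot)=\rk_{\fp_0}(x,\cdot)$ by \eqref{eq p}. For $a\le c\le b$ we have $\rk_{\fn}(a,c)>\rk_{\fn_0}(a,c)$. So \eqref{eq p} gives
\[ \rk_{\fp}(a,b)-\rk_{\fp}(a-1,b)<\rk_{\fp_0}(a,b)-\rk_{\fp_0}(a-1,b)=0, \]
which is impossible.
\end{proof}

\section{Quiver Grassmannians}\label{s grass}

Let $H=M(\fh)$, so that $\rk_{\fh}(a,b)=\dim T^{b-a}H_a$. A graded submodule $P$ has \emph{type} $(\fp,\fn)$ if $P\cong M(\fp)$ and $H/P\cong M(\fn)$. In that case
\begin{equation}\label{eq delta}
\delta(a,b)=\dim(T^{b-a}H_a\cap P_b)-\dim T^{b-a}P_a,
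\end{equation}
so (R0) holds. The ranks of $P$ and of $H/P$ are lower semicontinuous in $P$. Hence each irreducible component of $\Gr^e(\fh)$ has a \emph{generic type}. It is the type on a dense open subset, and it maximizes all these ranks on the component.

\begin{lemma}\label{lem generic}
The generic type $(\fp,\fn)$ of an irreducible component $C$ satisfies (R0), (R1) and (R2). Moreover, $\fp$ determines $C$.
\end{lemma}

\begin{proof}
Take $P\in C$ of generic type and on no other component. Suppose that $[a,b]\in\fp$ and $\delta(a,b+1)>0$, and put $l=b+1-a$. Write $P=P'\oplus\mathbb C[T]v$, where $v\in P_a$ generates a copy of $M([a,b])$. By \eqref{eq delta}, there is $u\in H_a$ such that $T^lu$ lies in $P_{b+1}=P'_{b+1}$ but not in $T^lP_a$. Define
\[ P_t=P'+\mathrm{span}\{T^k(v+tu):0\le k<l\}\qquad(t\in\mathbb C). \]
This is a submodule, because $T^l(v+tu)=tT^lu\in P'$. For all but finitely many $t$ it lies in $\Gr^e(\fh)$, and $P_0=P$. This irreducible family through $P$ must lie in $C$. But for $t\ne0$ we have $T^l(P_t)_a=T^lP_a\oplus\mathbb C\,T^lu$, which contradicts the maximality of the generic ranks. This proves (R1).

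Taking annihilators in the graded dual of $H$ exchanges submodules and quotients, and reverses the grading. So the same argument gives (R2).

Finally, the submodules isomorphic to $M(\fp)$ form an irreducible set, being the image of the open set of injective maps in $\Hom(M(\fp),H)$. The closure of this set contains $C$, and so equals $C$.
\end{proof}

\begin{lemma}\label{lem exists}
If $\fr(\fk,\fh)=\fp\ne\infty$, then $\Gr^{\dv(\fk)}(\fh)$ has an irreducible component of generic type $(\fp,\fn)$ with $\fn\le_Z\fk$.
\end{lemma}

\begin{proof}
First let $\Delta=[a,b]$ be admissible to $\fh$. Let $a=a_1<\dots<a_r$ be the points where $\beta$ takes a new value, and put $b_k=\beta(a_k)$ and $a_{r+1}=b+1$. The segments $[a_k,b_k]$ belong to $\fh$, and $\fr(\Delta,\fh)$ is obtained by replacing them by the $[a_{k+1},b_k]$.

Let $v_k$ generate the corresponding summand of $H$, put $v_{r+1}=0$, and let $u$ generate $M(\Delta)$. Define a surjection $H\to M(\Delta)$ by $v_k\mapsto T^{a_k-a}u$ and by zero on the other summands. Its kernel contains the elements $T^{a_{k+1}-a_k}v_k-v_{k+1}$. As $b_1>\dots>b_r$, these generate copies of the $M([a_{k+1},b_k])$ whose socles lie in distinct summands of $H$. Counting dimensions, the kernel is isomorphic to $M(\fr(\Delta,\fh))$.

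Iterating, we find $P\subset H$ with $P\cong M(\fp)$ such that $H/P$ is filtered by the $M(\Delta)$, $\Delta\in\fk$. By \eqref{eq delta}, ranks are superadditive in exact sequences. So the ranks of $H/P$ are at least $\rk_{\fk}$.

Let $(\fp',\fn)$ be the generic type of a component containing $P$. Then $\fp'\le_Z\fp$ and $\fn\le_Z\fk$. Proposition \ref{prop rank} and Lemma \ref{lem rigid} give $\fp'=\fp$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm B} and \ref{thm C}]
The description of $\mathcal S(\pi,\tau)$ follows from Theorem \ref{thm Chan}(1),(2) and Proposition \ref{prop rank}.

Let $\fp=\fp(\pi,\tau)$, and apply Lemma \ref{lem exists} to $\fk=\fn(\pi,\tau)$. We get a component $C_\tau$ of generic type $(\fp,\fn)$ with $\fn\le_Z\fn(\pi,\tau)$. By Lemma \ref{lem generic}, $\fn$ lies in $\mathcal S(\pi,\tau)$ and satisfies (R2). So $\fn=\fn(\pi,\tau)$. Lemma \ref{lem recursion} now gives \eqref{eq min}, and shows that no other element satisfies (R2). This proves Theorem \ref{thm B}.

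The component $C_\tau$ is well defined by Lemma \ref{lem generic}, and $\tau\mapsto C_\tau$ is injective by Theorem \ref{thm Chan}(2). Let $C$ be any component, of generic type $(\fp,\fn)$. Then $\fr(\fn,\fh)=\fp$ by Lemma \ref{lem generic} and Proposition \ref{prop rank}. So $\tau=D_{\fn}(\pi)$ is non-zero. It is a simple quotient of a BZ derivative, since $\pi\hookrightarrow\tau\times\lambda(\fn)\hookrightarrow\tau\times\W$. As $\fp(\pi,\tau)=\fp$, we have $C=C_\tau$.
\end{proof}

\section{Lifting the removal process to standard modules}\label{s lift}

We prove Theorem \ref{thm D} one segment at a time. The inductive step uses an existence statement and a uniqueness statement.

\begin{lemma}\label{lem existence}
Let $\Delta=[a,b]$ be admissible to $\fp$. Then there is a non-zero map $\lambda(\fp)\to Y\times\St(\Delta)$ for some $Y\subset\W$ of finite length.
\end{lemma}

\begin{proof}
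Let $V$ be the space of Whittaker coinvariants of $J_{\dv(\Delta)}(\lambda(\fp))$ with respect to the first factor. By Frobenius reciprocity, it suffices to show that $\Hom(V,\St(\Delta))\ne0$.

Order $\fp$ by decreasing left ends. By (b) and (d), $V$ is filtered by standard modules $\lambda(\fk)$ with $\dv(\fk)=\dv(\Delta)$. By admissibility, $\St(\Delta)$ is one of the layers. If $\fk\ne\{\Delta\}$, then $\lambda(\fk)=\St([c,b])\times\lambda(\fk')$ with $a<c\le b$, and
\[ \Ext^1(\lambda(\fk),\St(\Delta))=\Ext^1(\lambda(\fk')\boxtimes\St([c,b]),\St(\Delta)_N)=0, \]
because the cuspidal supports of the second factors differ at $\nu^a\rho$. So the projection onto the uppermost layer isomorphic to $\St(\Delta)$ extends to $V$.
\end{proof}

\begin{lemma}\label{lem uniqueness}
Let $\xi,\omega\in\Irr$ and $\Delta=[a,b]$. Choose $a_0\le a$ such that $\dv(\xi)$ is supported in $[a_0,\infty)$, and put $\Gamma=[a_0,b]$. Suppose that
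\[ \mu_\Gamma(\xi)\le\dv(\xi)_b-\dv(\omega)_b. \]
Then $\dim\Hom(\xi,\omega\times Y\times\St(\Delta))\le1$ for every $Y\subset\W$ of finite length.
\end{lemma}

\begin{proof}
Put $Z=Y\times\St(\Delta)$. We may assume that the Hom space is non-zero and that $\dv(Z)=\dv(\xi)-\dv(\omega)$. Apply Lemma \ref{lem reduce} to $\xi$ and $\Gamma$, obtaining $\xi_0$ and $\fq$, and put $d=\dv(\fq)$. Since $\xi$ is simple, $J_d$ embeds our space in
\[ \Hom(\xi_0\boxtimes\St(\fq),J_d(\omega\times Z)). \]

Suppose that $\xi_0\boxtimes\St(\fq)$ maps non-trivially to a layer $J_{d'}(\omega)\times J_{d''}(Y)\times J_{d'''}(\St(\Delta))$. Apply Frobenius reciprocity and take a simple submodule of the image. We obtain simple submodules
\[ \omega_1\boxtimes\omega_2\subset J_{d'}(\omega),\quad Y_1\boxtimes Y_2\subset J_{d''}(Y),\quad S_1\boxtimes S_2= J_{d'''}(\St(\Delta)), \]
such that $\omega_1\boxtimes Y_1\boxtimes S_1$ occurs in a Jacquet module of $\xi_0$, and $\omega_2\boxtimes Y_2\boxtimes S_2$ occurs in one of $\St(\fq)$.

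Since $\mu_\Gamma(\xi_0)=0$, (M2) gives first $S_1=1$ and then $\mu_\Gamma(Y_1)=0$. By second adjointness, $Y_2\times Y_1$ maps non-trivially to $\W$. So $Y_1$ is generic, and (M1) gives $\dv(Y_1)_b=0$. Therefore $d''_b+d'''_b=\dv(Z)_b\ge d_b$, where the inequality is the hypothesis. This forces $d'_b=0$ and $\dv(Z)_b=d_b$. But $\omega_2$ is $\St$ of a $\Gamma$-saturated multisegment, so $d'=0$.

Put $\DD_0=\DD(\xi_0,\omega)$. Then $\dv(\DD_0)_b=0$, and our space embeds in
\begin{align*}
\Hom(\xi_0\boxtimes\St(\fq),(\omega\boxtimes1)\times J_d(Z))&=\Hom(\DD_0\boxtimes\St(\fq),J_d(Z))\\
&=\Hom(\St(\fq)\times\DD_0,Z)\\
&=\Hom(J_{\dv(\Delta)}(\St(\fq)\times\DD_0),Y\boxtimes\St(\Delta)).
\end{align*}

A layer $J_{e'}(\St(\fq))\times J_{e''}(\DD_0)$ can contribute to the last space only if $\St(\Delta)$ is a quotient of some $\zeta'\times\zeta''$ with $\zeta',\zeta''$ irreducible and $\dv(\zeta'')=e''$. By (a) and (b), $\zeta''$ is then $1$ or some $\St([c,b])$. Since $\dv(\DD_0)_b=0$, we get $e''=0$.

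Hence our space embeds in $\Hom(\DD'\times\DD_0,Y)$, where $\DD'\boxtimes\St(\Delta)$ is the largest quotient of $\St(\fq)_N$ of this form. Its dimension is at most $w(\DD')w(\DD_0)$, which is at most one by (e).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm D}]
Put $\omega=\pi^-$. By Theorem \ref{thm Chan}(3), $\fh\in\mathcal S(\pi,\omega)$. The pair $(\emptyset,\fh)$ has $\delta=0$, so Theorem \ref{thm B} gives $\fn(\pi,\omega)=\fh$.

We show by induction on $|\fn|$ that $\fn(\tau,\omega)=\fp$, and that there is a map $\phi:\lambda(\fh)\to\lambda(\fp)\times\lambda(\fn)$ with
\begin{equation}\label{eq square}
(1\times\phi)\,\iota_{\pi,\omega}=(\iota_{\tau,\omega}\times1)\,\iota_{\pi,\tau}.
\end{equation}
This is clear if $\fn$ is empty. Otherwise take $\Delta=[a,b]$, $\tau'$ and $j$ from Proposition \ref{prop peel}. Put $\fn'=\fn-\Delta$ and $\fp'=\fr(\fn',\fh)$. By induction, $\fn(\tau',\omega)=\fp'$, and we have a map $\phi':\lambda(\fh)\to\lambda(\fp')\times\lambda(\fn')$ satisfying \eqref{eq square} for $\tau'$.

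We check the hypothesis of Lemma \ref{lem uniqueness} for $\xi=\tau'$. Take $\tau'\hookrightarrow\tau'_0\times\St(\fq)$ as in Lemma \ref{lem reduce}, for the segment $\Gamma$. Then $\pi\hookrightarrow\tau'_0\times\lambda(\fq+\fn')$. By Theorems \ref{thm A}(1) and \ref{thm Chan}(1), a multisegment of dimension vector $\dv(\fq+\fn')$ is admissible to $\fh$. Hence
\[ \mu_\Gamma(\tau')=|\fq|\le\dv(\fh)_b-\dv(\fn')_b=\dv(\tau')_b-\dv(\omega)_b. \]

By Theorem \ref{thm Chan}(3), $D_{\fp}(\tau)\cong\omega$. So $\fp'':=\fn(\tau,\omega)$ is defined, and $\fp''\le_Z\fp$. The segment $\Delta$ is admissible to $\fp'$: the removal of unlinked segments commutes \cite[Lemma 8.12]{ChI}, so $\Delta$ may be removed last in $\fr(\fn,\fh)$. Lemma \ref{lem existence} therefore gives a non-zero map $\chi:\lambda(\fp')\to Y\times\St(\Delta)$. We enlarge $Y\subset\W$ so that it contains $\lambda(\fp'')$.

The two maps $(1\times\chi)\iota_{\tau',\omega}$ and $(\iota_{\tau,\omega}\times1)j$ from $\tau'$ to $\omega\times Y\times\St(\Delta)$ are non-zero, the first because $\iota_{\tau',\omega}$ is tight. By Lemma \ref{lem uniqueness}, they agree after rescaling $\chi$. Using tightness again, $\chi$ takes values in $\lambda(\fp'')\times\St(\Delta)$. By Proposition \ref{prop peel}, a suitable multiple $\phi$ of
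\[ (\chi\times1)\phi':\lambda(\fh)\longrightarrow\lambda(\fp'')\times\lambda(\fn) \]
satisfies \eqref{eq square}.

In particular $\phi\ne0$. So $\St(\fh)$ is a composition factor of $\lambda(\fp''+\fn)$, and $\fh\le_Z\fp''+\fn$. This says that $(\fp'',\fn)$ satisfies (R0). Lemma \ref{lem rigid} gives $\fp''=\fp$, which completes the induction.

By Frobenius reciprocity, \eqref{eq square} says that the two composites
\begin{gather*}
\pi_N\to\omega\boxtimes\lambda(\fh)_N\to\omega\boxtimes\lambda(\fp)\boxtimes\lambda(\fn),\\
\pi_N\to\tau_N\boxtimes\lambda(\fn)\to\omega\boxtimes\lambda(\fp)\boxtimes\lambda(\fn)
\end{gather*}
agree. The second is surjective, since $\iota_{\pi,\tau}$ and $\iota_{\tau,\omega}$ are tight. So the adjoint map $\lambda(\fh)_N\to\lambda(\fp)\boxtimes\lambda(\fn)$ of $\phi$ is surjective. Applying (f) proves the theorem.
\end{proof}

\section{Examples}\label{s examples}

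\begin{example}
Let $\pi=\St([0,2])\times\St([1])$ and $\tau=\St([1,2])$. Here $d^2=\dv([0])$ and $d^1=\dv([1])$. Theorem \ref{thm A} gives $\fn(\pi,\tau)=\{[0]\}*\{[1]\}=\{[0,1]\}$.
\end{example}

\begin{example}
As in \cite[Section 8]{ChII}, let $\fp=\{[0,1],[1,2],[2],[3]\}$ and $\fh=\fp+\{[0,3],[1,2]\}$. Conditions (R0) and (R1) say that $\fn\ge_Z\{[0,3],[1,2]\}$ and
\[ \rk_{\fn}(0,2)=\rk_{\fn}(1,3)=\rk_{\fn}(2,3)=1. \]
The solutions are $\{[0,3],[1,2]\}$, $\{[0,3],[1],[2]\}$ and $\{[0,2],[1,3]\}$, in agreement with the list given there.
\end{example}

\begin{example}
Let $\mathfrak{hd}(\pi)=\fh=\{[0],[0,1],[1]\}$ and $e=\dv([0,1])$. A point of $\Gr^e(\fh)$ is a pair of lines $P_0\subset H_0$, $P_1\subset H_1$ with $TP_0\subset P_1$, where $T:H_0\to H_1$ has rank one. There are two components, given by $P_0=\ker T$ and by $P_1=TH_0$. So exactly two simple quotients $\tau$ have $\dv(\pi)-\dv(\tau)=e$. Their minimal multisegments are $\{[0,1]\}$ and $\{[0],[1]\}$ respectively.
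\end{example}

\end{document}
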